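\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,esint}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tg}{\mathtt{g}}
\newcommand{\td}{\mathtt{d}}
\newcommand{\data}{\mathtt{data}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\diam}{diam}

\title[Schauder theory without ellipticity at infinity]{Schauder theory at nearly linear growth\\ without ellipticity at infinity}
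\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{49N60, 35J60}
\keywords{Schauder estimates, nonuniform ellipticity, $\mu$-ellipticity, double phase integrals}

\begin{document}

\begin{abstract}
We prove that vector-valued minimizers of convex radial integrals with H\"older coefficients have locally bounded stress, with no lower bound on the second derivative of the integrand. Consequently, the Schauder theorem of De Filippis, De Filippis and H\"ast\"o, known for $\mu$-elliptic integrands with $\mu$ close to one, holds in the whole range $1\le\mu<2$. Its polynomial Lipschitz estimate holds exactly when $\mu<1+\alpha-\vartheta_*$. For the Log-Double Phase energy, the threshold for regularity is $q=1+\min\{\alpha,(1+\alpha)/(n-2)\}$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

A Schauder theorem converts H\"older continuity of the coefficients of an elliptic problem into H\"older continuity of the gradient of its solutions. For uniformly elliptic problems, one freezes the coefficients and iterates the estimates of the frozen problem across scales. If the ellipticity ratio, that is, the quotient of the extreme eigenvalues of the Hessian of the integrand, blows up for large gradients, the frozen estimates are not homogeneous and the iteration breaks down. Under unbalanced growth regularity may actually fail, as shown by Marcellini \cite{mar91}, Zhikov \cite{zhi95}, Esposito, Leonetti \& Mingione \cite{elm04}, and Balci, Diening \& Surnachev \cite{bds20}. Schauder theory under polynomial bounds on the ratio is due to De Filippis \& Mingione \cite{dm23a,dm25}.

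We are concerned with the slow growth end of this theory, for integrals with the radial structure of Uhlenbeck \cite{uhl77},
\begin{equation}\label{fun}
\F(w;\Omega):=\int_\Omega A(x,|Dw|)\dx,\qquad w\colon\Omega\subset\R^n\to\R^N,\quad n\ge2,\ N\ge1 .
\end{equation}

\begin{definition}
We call $u\in W^{1,1}_\loc(\Omega,\R^N)$ a local minimizer if, on each ball $B\Subset\Omega$, the energy $\F(u;B)$ is finite and is the least one in the class $u+W^{1,1}_0(B,\R^N)$.
\end{definition}

The guiding example is the Log-Double Phase energy
\begin{equation}\label{dp}
w\mapsto\int_\Omega|Dw|\log(1+|Dw|)+b(x)|Dw|^q\dx,\qquad 0\le b\in C^{0,\alpha}(\Omega),\quad\alpha\in(0,1],\quad q>1 .
\end{equation}
Autonomous integrals of nearly linear growth were studied by Fuchs \& Mingione \cite{fm00}; see also \cite{bil03,mp06}. For scalar minimizers of \eqref{dp}, gradient H\"older continuity was proved by De Filippis \& Mingione \cite{dm23b} when $q<1+\alpha/n$. De Filippis, De Filippis \& Piccinini \cite{ddp} reached $q<1+\alpha$ for bounded scalar minimizers and gave counterexamples for $q>1+\alpha$. Weakly differentiable coefficients are treated in \cite{dm21,ep26}.

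The most general vectorial result is due to De Filippis, De Filippis \& H\"ast\"o \cite[Theorem 1.5]{ddh}. Their hypotheses are recalled as (H1)--(H6) in Section \ref{models}. Roughly, the ellipticity ratio grows at most like $t^{\mu-1}$ times a slowly increasing factor, where $1\le\mu<2$, and $\partial_tA$ is $\alpha$-H\"older in $x$ with constant $1+A^{\vartheta_*}$, where $\vartheta_*<\alpha/n$. They show that if $\mu<\mu_{\max}$, a number close to one produced by their iteration, then $Du$ is locally H\"older continuous and
\begin{equation}\label{poly}
\|Du\|_{L^\infty(B_{r/4})}\le\frac{c}{r^{\td}}\big(\F(u;B_r)+1\big)^{\td}\qquad\text{for all }B_r\Subset\Omega,\ r<1 .
\end{equation}
A restriction of the same kind on $\mu$ appears in \cite{dm23b,ddp}. Our first result determines what is true for every $\mu$.

\begin{theorem}\label{t1}
Let $\alpha\in(0,1]$, $\vartheta_*\in(0,\alpha/n)$ and $\mu\in[1,2)$.
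\begin{itemize}
\item[(i)] Under \textup{(H1)--(H4)}, every local minimizer of \eqref{fun} has locally H\"older continuous gradient.
\item[(ii)] If in addition $\mu<1+\alpha-\vartheta_*$, then \eqref{poly} holds with $\td\equiv\td(n,\alpha,\vartheta_*,\mu)$ and with $c$ depending only on the structural data.
\item[(iii)] If $\mu\ge1+\alpha-\vartheta_*$, there is an integrand satisfying \textup{(H1)--(H6)} for which \eqref{poly} fails, whatever $c$ and $\td$ are.
\end{itemize}
\end{theorem}

So regularity needs no smallness of $\mu-1$, and the best value of $\mu_{\max}$ for \eqref{poly} is $1+\alpha-\vartheta_*$. For double phase integrals the latter bound reads $q<2-\mu+\alpha$, which was singled out as a formal threshold in \cite[Section 1.1]{ddp}. The extra two-dimensional hypothesis (H6) of \cite{ddh} disappears. By a recent theorem of Ok \cite{ok26}, so does the continuity condition (H5). The bound $\vartheta_*<\alpha/n$ can be relaxed too.

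\begin{theorem}\label{t2}
Let $u\in W^{1,1}_\loc(\Omega,\R^N)$ be a local minimizer of \eqref{dp}, with $q<1+\alpha$. If $u$ is locally bounded, or if
\begin{equation}\label{qq}
(n-2)(q-1)\le1+\alpha,
\end{equation}
then $Du$ is locally H\"older continuous. Whenever \eqref{qq} fails, there is a coefficient $0\le b\in C^{0,\alpha}$ for which \eqref{dp} has a local minimizer that is not locally bounded.
\end{theorem}

For $n\le4$, condition \eqref{qq} follows from $q<1+\alpha$. In view of \cite[Theorem 4]{ddp}, the only exponent left undecided is $q=1+\alpha$. The positive statements in Theorems \ref{t1} and \ref{t2} come from the next result. Its basic hypotheses, listed in Section \ref{sa}, are convexity, doubling, an arbitrary polynomial upper bound on $\partial_t^2A$, and a H\"older condition in $x$ with relative constant $t^\vartheta$. We write $a:=\partial_tA$, so that $a(x,|Du|)$ is the modulus of the stress.

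\begin{theorem}\label{mt}
Assume \eqref{A1}--\eqref{A2} with $0\le\vartheta<\alpha\le1$, and let $u$ be a local minimizer of \eqref{fun}. If $(n-2)\vartheta\le1+\alpha$, then $u$ is locally bounded. Whenever $u$ is locally bounded, the following hold for every $B_r\Subset\Omega$ with $r\le1$, where
\begin{equation}\label{MM}
M:=c\left(1+\fint_{B_r}A(x,|Du|)\dx+\frac1r\osc_{B_r}u\right)^{\td}
\end{equation}
for some $c\equiv c(\data)$ and some $\td$ depending only on $n,\alpha,\vartheta$ and, in \textup{(ii)}, on $\kappa$.
\begin{itemize}
\item[(i)] $a(x,|Du|)\le c\,a(x,M)$ a.e.\ in $B_{r/2}$. In particular, $u$ is locally Lipschitz under the superlinearity condition \eqref{S}.
\item[(ii)] Under the ellipticity condition \eqref{E}, $|Du|\le M$ a.e.\ in $B_{r/2}$.
\item[(iii)] Under \eqref{U} and one of \eqref{S}, \eqref{E}, $Du$ is locally H\"older continuous.
\end{itemize}
If $(n-2)\vartheta<1+\alpha$, the oscillation term in \eqref{MM} can be omitted.
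\end{theorem}

In (i), $A(x,\cdot)$ may be affine on arbitrarily long intervals. The Lipschitz conclusion appears to be new even for autonomous integrands, since the criteria in \cite{mp06,dm21,ok26} require lower bounds on the second derivative (that of \cite{ok26}, on the other hand, needs no upper bound). Part (ii) allows linear growth; see Remark \ref{bv}. We do not settle the endpoint $\vartheta=\alpha$.

The proof uses neither fractional differentiation nor nonlinear potentials. We leave the integrand untouched below a given level. Above it, we change $a$ by a relative amount $O(\eps)$, so that it becomes Lipschitz in $x$ and acquires some ellipticity. A gradient bound only involves large gradients, so the minimizer of the corrected problem obeys one. The correction costs $O(\eps)$ times the energy of $u$ above the level, and therefore this energy decays geometrically along a bounded sequence of levels. All that is needed is one dyadic interval on which $a$ increases by a polynomially small fraction, and superlinearity provides it.

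Several ingredients have precedents. Comparison with an integrand that is better behaved for large gradients appears in \cite{ce86,ho22}. Exploiting a bound on the solution in gradient estimates goes back to Ladyzhenskaya \& Ural'tseva \cite{lu70}; see also \cite{cho92,bil03}. A Caccioppoli inequality for $Dv/|Dv|$ free of second derivatives of the integrand is used by Ok \cite{ok26} in the autonomous case. The selection of good spheres in Section \ref{bdd} is from \cite{bs20,hs21}, and the mollification argument in Section \ref{appr} follows \cite{elm04,bgs22}. Our counterexamples build on ideas of Giaquinta, Modica \& Sou\v{c}ek \cite{gms79} and of Zhikov \cite{zhi95}.

\subsubsection*{Outline of the paper}
Section \ref{pre} fixes the assumptions, and Section \ref{models} checks them for the models above. Local boundedness is proved in Section \ref{bdd}. Sections \ref{corr} and \ref{diff} construct and study the corrected problems, which lead in Section \ref{core} to the main a priori bounds. Theorem \ref{mt} is completed in Section \ref{appr}. Section \ref{cex} contains the counterexamples.

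\section{Preliminaries}\label{pre}

\subsection{Notation}
The set $\Omega\subset\R^n$ is open, matrices carry the Euclidean norm, and a prime denotes differentiation in $t$. We set $\data:=(n,N,L,\alpha,\vartheta)$, adding $\kappa$ when \eqref{E} is assumed. Unless otherwise stated, $c\ge1$ depends only on $\data$ and may change from line to line. We always write
\[
a:=A',\qquad h:=\log a,
\]
and similarly for $\tilde A$ and $A_j$, whose functionals are $\tilde\F$ and $\F_j$.

\subsection{Structural assumptions}\label{sa}
For each $x\in\Omega$, the function $A(x,\cdot)\in C^1[0,\infty)$ is convex and nondecreasing, $A(x,0)=0$, and $a(x,\cdot)$ is locally Lipschitz on $[1,\infty)$. For some $L\ge2$ and all $x,y\in\Omega$ we require
\begin{gather}
L^{-1}\le a(x,1)\le L,\qquad a(x,2t)\le La(x,t),\qquad a'(x,t)\le Lt^L\qquad(t\ge1),\label{A1}\\
|a(x,t)-a(y,t)|\le L|x-y|^\alpha(1+t)^\vartheta\big(1+a(y,t)\big)\qquad(t\ge0),\label{A2}
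\end{gather}
where $0\le\vartheta<\alpha\le1$. Inequalities for derivatives are meant almost everywhere. The following three conditions are in force only when mentioned:
\begin{gather}
\lim_{t\to\infty}\inf_{x\in\Omega}a(x,t)=\infty;\label{S}\\
ta'(x,t)\ge L^{-1}t^{-\kappa}a(x,t)\quad\text{for }t\ge1,\qquad\text{with }0\le\kappa<\alpha-\vartheta;\label{E}\\
L_M^{-1}a(x,t)\le ta'(x,t)\le L_Ma(x,t)\quad\text{for }0<t<M .\label{U}
\end{gather}
In \eqref{U}, $a(x,\cdot)$ is locally Lipschitz on $(0,\infty)$, and a constant $L_M$ is required to exist for each finite $M$. Nothing is assumed on its growth.

From \eqref{A1} we get $t\le1+LA(x,t)$ and
\begin{equation}\label{gr}
a(x,t)\le2Lt^{L+1}\quad(t\ge1),\qquad A(x,st)\le cs^{L+1}A(x,t)\quad(s\ge1,\ t\ge2).
\end{equation}
After enlarging $L$, conditions \eqref{A1}--\eqref{A2} also give, for $t\ge1$,
\begin{equation}\label{logh}
a(x,t)\le\big(1+L|x-y|^\alpha t^\vartheta\big)a(y,t),\qquad\text{hence}\qquad|h(x,t)-h(y,t)|\le L|x-y|^\alpha t^\vartheta .
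\end{equation}
For $\Sigma\subset\Omega$, the function $\Phi_\Sigma(t):=\int_0^t\inf_{y\in\Sigma}a(y,\tau)\dd\tau$ is convex. For $x\in\Sigma$ it satisfies
\begin{equation}\label{phi}
\Phi_\Sigma\le A(x,\cdot),\qquad A(x,t)\le c\big(1+(\diam\Sigma)^\alpha t^\vartheta\big)\Phi_\Sigma(t)\quad(t\ge2).
\end{equation}
All assumptions are preserved by the scaling $u\mapsto u(x_0+r\,\cdot)/r$, $A\mapsto A(x_0+r\,\cdot,\cdot)$ with $r\le1$.

\subsection{Regular integrands}
We call $A$ \emph{regular} on a ball $B$ if $h$ is locally Lipschitz on $\bar B\times(0,\infty)$ and, for some $p\ge2$ and $\Gamma\ge1$,
\begin{equation}\label{reg}
\Gamma^{-1}\le\frac{a(x,t)}{t(1+t)^{p-2}}\le\Gamma,\qquad\Gamma^{-1}\le th'(x,t)\le\Gamma,\qquad|D_xh(x,t)|\le\Gamma .
\end{equation}
This is a qualitative property: none of our estimates will depend on $p$ or $\Gamma$. We also set
\[
\mathcal B_A(x;s,t):=\int_t^s\big(a(x,\tau)-a(x,t)\big)\dd\tau\ge0 .
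\]

\begin{lemma}\label{lreg}
Let $A$ be regular on $B$ and $u\in W^{1,p}\cap L^\infty(B,\R^N)$. The unique minimizer $v$ of $\F(\cdot;B)$ in $u+W^{1,p}_0$ belongs to $W^{1,\infty}_\loc\cap W^{2,2}_\loc(B,\R^N)$, satisfies $\|v\|_\infty\le\|u\|_\infty$, and
\begin{equation}\label{breg}
\int_B\mathcal B_A(x;|Du|,|Dv|)\dx\le\F(u;B)-\F(v;B).
\end{equation}
\end{lemma}

\begin{proof}
The Euler--Lagrange system is a nondegenerate system of $p$-Laplacian type with radial structure and Lipschitz coefficients. Its regularity is classical, by difference quotients and Moser's iteration \cite{uhl77,tol83}; these two arguments use only the bounds \eqref{reg}. Projecting the values of $v$ onto the ball of radius $\|u\|_\infty$ does not increase $|Dv|$, so uniqueness gives the bound on $v$. Finally, the system shows that $\int_Ba(x,|Dv|)\langle Dv/|Dv|,Du-Dv\rangle\dx=0$. Hence $\int_Ba(x,|Dv|)(|Du|-|Dv|)\dx\ge0$, which is \eqref{breg}.
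\end{proof}

We also recall \cite[Lemma 6.1]{giu03}.

\begin{lemma}\label{iter}
If $\phi\ge0$ is bounded on $[r_0,r_1]$ and $\phi(r')\le\frac12\phi(r)+C_1(r-r')^{-m}+C_2$ for all $r_0\le r'<r\le r_1$, then $\phi(r_0)\le c(m)\big(C_1(r_1-r_0)^{-m}+C_2\big)$.
\end{lemma}

\section{Models}\label{models}

Here we deduce the positive parts of Theorems \ref{t1} and \ref{t2} from Theorem \ref{mt}.

\subsection{The class of De Filippis, De Filippis and H\"ast\"o}
The assumptions of \cite[Section 2.5]{ddh} are the following, with constants uniform in $x$.
\begin{itemize}
\item[(H1)] $A\ge0$ and $a$ are continuous, $A(x,\cdot)\in C^1[0,\infty)\cap C^2(0,\infty)$ and $A(x,1)\approx1$. Moreover, $A/t$ is almost increasing, and $A/t^\gamma$ is almost decreasing on $[1,\infty)$ for some $\gamma>1$.
\item[(H2)] $t\tg(t)\lesssim A(x,t)+1$. Here $\tg\ge0$ is continuous, nondecreasing, concave and unbounded, $t\tg(t)$ is convex, and $\tg(t)\lesssim_\omega(1+t)^\omega$ for all $\omega>0$.
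\item[(H3)] The eigenvalues $a'$ and $a/t$ of the Hessian of $z\mapsto A(x,|z|)$ satisfy $\lambda\lesssim a',\,a/t\lesssim\Lambda$, where $\lambda,\Lambda$ are positive and continuous and
\[
\Lambda(x,t)/\lambda(x,t)\lesssim1+\tg(t)(1+t)^{\mu-1}.
\]
Moreover, $\lambda(x,1)\gtrsim1$, $t^\mu\lambda$ is almost increasing, and $\max\{t^{-\vartheta_0},1\}\lambda$ is almost decreasing for some $\vartheta_0\in[0,1)$.
\item[(H4)] For every ball $B\subset\Omega$ and $x,y\in B$,
\[
t|\lambda(x,t)-\lambda(y,t)|+|a(x,t)-a(y,t)|\lesssim|B|^{\alpha/n}\big(1+\inf\nolimits_BA(\cdot,t)^{\vartheta_*}\big).
\]
\item[(H5)] For some $\beta>0$ and all $M$, $|a'(x,t+\tau)-a'(x,t)|\lesssim_Ma'(x,t)(|\tau|/t)^\beta$ when $2|\tau|<t<M$.
\item[(H6)] If $n=2$ and $\alpha\ge2/3$, then $\vartheta_*\le\gamma-1<\alpha/n$, and $|a(x,t)-a(y,t)|\lesssim|B|^{\alpha/n}(1+t^{\gamma-1})$ for $x,y\in B$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{t1}, (i) and (ii)]
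By (H1) and (H3), $A(x,\cdot)$ is convex and vanishes at zero, so $A(x,t)\le ta(x,t)\le A(x,2t)$. The first two conditions in \eqref{A1} then follow from (H1), and \eqref{S} follows from (H2). By (H3), both $ta'/a$ and its reciprocal are bounded by $c+c\tg(t)(1+t)^{\mu-1}$. This gives the last condition in \eqref{A1}, and also \eqref{U}. If $\mu-1<\alpha-\vartheta_*$, it gives \eqref{E} with $\vartheta=\vartheta_*$ and $\kappa=(\mu-1+\alpha-\vartheta_*)/2$. Finally,
\[
A(y,t)^{\vartheta_*}\le(ta(y,t))^{\vartheta_*}\le(1+t)^{\vartheta_*}(1+a(y,t)).
\]
So (H4) implies \eqref{A2}, with $\vartheta=\vartheta_*$, on each ball $B$ such that $2B\subset\Omega$. Since $\vartheta_*<\alpha$ and $(n-2)\vartheta_*<1+\alpha$, Theorem \ref{mt} applies.
\end{proof}

\subsection{Log-Double Phase}
For \eqref{dp} we have $a(x,t)=\log(1+t)+t/(1+t)+qb(x)t^{q-1}$. Locally in $\Omega$, conditions \eqref{A1}, \eqref{A2}, \eqref{S} and \eqref{U} hold with $\vartheta=q-1$. This proves the first part of Theorem \ref{t2}. Condition \eqref{E} also holds, for every small $\kappa>0$.

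\section{Local boundedness}\label{bdd}

\begin{proposition}\label{pb}
Let $u$ be a local minimizer and $B_1\Subset\Omega$. Suppose that
\[
\omega:=1-\frac{\vartheta}{\chi(1+\alpha)}\ge0,\qquad\text{where }\chi:=\frac1{\max\{n-2,1\}} .
\]
Then $u$ is bounded in $B_{1/2}$. If $\omega>0$, then $\osc_{B_{1/2}}u\le c(1+\F(u;B_1))^{1/\omega}$.
\end{proposition}

\begin{proof}
We may assume that $u$ has zero mean on $B_1$. Put $f:=|u|$ and
\[
E(k,\rho):=\int_{B_\rho\cap\{f>k\}}A(x,|Du|)+f\dx .
\]
Fix $k\ge2$, $0<D\le k$ and $1/2\le\rho<\rho+\Delta\le1$. Write $E:=E(k,\rho+\Delta)$, $X:=E/k^\omega$ and $Q:=k/(D\Delta)\ge1$. We claim that, for a large $c_1\equiv c_1(\data)$,
\begin{equation}\label{b1}
(c_1Q)^{c_1}X^{1/n}\le1\quad\Longrightarrow\quad E(k+3D,\rho)\le(c_1Q)^{c_1}X^{1/n}E .
\end{equation}
To prove this, assume that $E>0$ and that the smallness condition holds.

\subsubsection*{Step 1: good spheres}
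Let $z:=2E/\Delta$. There is a set $\mathcal G\subset(\rho,\rho+\Delta)$ of radii, with $|\mathcal G|\ge\Delta/2$, whose spheres $S$ satisfy $f\in W^{1,1}(S)$ and $\int_{S\cap\{f>k\}}(A(x,|Du|)+f)\le z$. Fix such a sphere. For $i\ge0$ let $D_i:=2^iD$ and $l_i:=k+D_i$, so that $l_{i+2}\le5QD_i$. Sobolev's inequality for $(f-k)_+$ on $S$, or Chebyshev's if $n=2$, gives
\[
\mathcal H^{n-1}(S\cap\{f>l_i\})\le(cz/D_i)^{\chi(n-1)}.
\]
Hence $\{f>l_i\}$ fills at most half of any spherical cap $\Sigma\subset S$ of radius $s_i:=c(z/D_i)^\chi$. Since $\vartheta\le\chi(1+\alpha)$ and $X\le1$,
\begin{equation}\label{b2}
s_i\le cQX^\chi,\qquad s_i^{1+\alpha}l_{i+2}^\vartheta\le cQ(z/D)^{\chi(1+\alpha)}D^\vartheta\le cQ^3X^\chi .
\end{equation}
In particular $Qs_i$ is as small as we wish if $c_1$ is large.

The function $\min\{(f-l_i)_+,D_i\}$ vanishes on half of $\Sigma$, so it is bounded pointwise by a multiple of the Riesz potential of its gradient on $\Sigma$. Jensen's inequality yields
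\[
\Phi_\Sigma\Big(\frac{D_i}{cs_i}\Big)\mathcal H^{n-1}(\Sigma\cap\{f>l_{i+1}\})\le c\int_{\Sigma\cap\{l_i<f<l_{i+1}\}}\Phi_\Sigma(|Du|).
\]
As $D_i/(cs_i)\ge l_{i+2}$, convexity gives $\Phi_\Sigma(l_{i+2})\le cQs_i\Phi_\Sigma(D_i/(cs_i))$. By \eqref{phi} and \eqref{b2},
\[
\int_{\Sigma\cap\{l_{i+1}<f\le l_{i+2}\}}A(x,f)\le cQ^4X^\chi\int_{\Sigma\cap\{l_i<f<l_{i+1}\}}A(x,|Du|).
\]
We sum over a covering of $S$ by caps with bounded overlap, and then over $i$, to find
\begin{equation}\label{b3}
\int_{S\cap\{f>k+2D\}}A(x,f)\le cQ^5X^\chi E .
\end{equation}

\subsubsection*{Step 2: minimality}
Let $\zeta(x):=|\mathcal G\cap(|x|,\infty)|/|\mathcal G|$, $\phi:=(1-(k+2D)/f)_+$ and $m:=L+1$. Since $|D((1-\phi)u)|\le(1-\phi)|Du|$, the competitor $w:=u-\zeta^m\phi u$ satisfies
\[
|Dw|\le(1-\zeta^m\phi)|Du|+\zeta^m\phi\,\frac{mf|D\zeta|}{\zeta}.
\]
Moreover $|D\zeta|\le(2/\Delta)\mathbf 1_{\mathcal G}(|x|)$. Convexity, minimality, \eqref{gr} and \eqref{b3} give
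\[
\int\zeta^m\phi A(x,|Du|)\dx\le\int\zeta^m\phi A\Big(x,\frac{mf|D\zeta|}{\zeta}\Big)\dx\le cQ^{m+5}X^\chi E .
\]
On $\{f>k+3D\}$ we have $\phi\ge1/(4Q)$ and $f\le2Q(f-k)$. By Sobolev's inequality,
\[
\int_{B_\rho}(f-k)_+\dx\le c|B_\rho\cap\{f>k\}|^{1/n}E\le cX^{1/n}E.
\]
Since $\chi\ge1/n$, this proves \eqref{b1}.

\subsubsection*{Step 3: iteration}
Take $k_j:=k_0(2-2^{-j})$ with $k_0\ge2$, $\rho_j:=(1+2^{-j})/2$ and $X_j:=E(k_j,\rho_j)/k_0^\omega$. At step $j$ we have $Q\le48\cdot4^j$. If $X_0\le1/c$, then \eqref{b1} gives $X_j\le4^{-nc_1j}X_0$ by induction, so $f\le2k_0$ in $B_{1/2}$. Since $E(k_0,1)\to0$ as $k_0\to\infty$, a suitable $k_0$ exists. If $\omega>0$, Poincar\'e's inequality shows that $k_0=c(1+\F(u;B_1))^{1/\omega}$ is suitable.
\end{proof}

\section{Ellipticity corrections}\label{corr}

A change of $h$ of size $\eps$ provides both differentiability in $x$ and ellipticity. We use an inf-convolution because it preserves monotonicity in $t$, even though its scale depends on $t$.

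\begin{lemma}\label{lcorr}
Let $A$ be regular on a ball $B$ and satisfy \eqref{A1} and \eqref{logh}. For $\eps,\delta\in(0,1/2)$, $x\in\bar B$ and $t\ge1$ define
\[
K(t):=\eps\Big(\frac{Lt^\vartheta}{\eps}\Big)^{1/\alpha},\qquad\hat h(x,t):=\min_{y\in\bar B}\big\{h(y,t)+K(t)|x-y|\big\}+\eps(2-t^{-\delta}).
\]
Then $\hat h$ is locally Lipschitz, $h\le\hat h\le h+2\eps$, and
\begin{equation}\label{hat}
|D_x\hat h|\le\min\{K(t),\Gamma\},\qquad\delta\eps t^{-\delta}+\Gamma^{-1}\le t\hat h'\le\min\{L^2t^{L+1},\Gamma\}+1 .
\end{equation}
\end{lemma}

\begin{proof}
Call the minimum $\check h(x,t)$, and put $\varrho(t):=\eps/K(t)$. By \eqref{logh},
\[
|h(x,t)-h(y,t)|\le\eps\big(|x-y|/\varrho\big)^\alpha .
\]
The right-hand side is at most $\eps$ if $|x-y|\le\varrho$, and at most $K|x-y|$ otherwise. So the minimum is attained at some $y$ with $|x-y|\le\varrho$, and $h-\eps\le\check h\le h$. This gives $h\le\hat h\le h+2\eps$.

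The function $\check h(\cdot,t)$ is $K(t)$-Lipschitz, and it equals $h(\cdot,t)$ if $K(t)\ge\Gamma$. Since $K$ is nondecreasing, $t\check h'\ge\Gamma^{-1}$. Using the minimum point for $t$ as a competitor at larger values of $t$, and noting that $tK'\varrho\le\eps$, we get $t\check h'\le\min\{L^2t^{L+1},\Gamma\}+\eps$. Now \eqref{hat} follows.
\end{proof}

\section{Gradient bounds for corrected problems}\label{diff}

The next lemma bounds either the gradient or the stress of a solution. Its hypotheses concern only one superlevel set.

\begin{lemma}\label{linner}
Let $B_{\rho+\Delta}$ be a ball of radius at most one, on which $A$ is regular. Let $v\in W^{1,\infty}\cap W^{2,2}(B_{\rho+\Delta},\R^N)$ solve the Euler--Lagrange system, with $|v|\le U$. Put $t:=|Dv|$, $\tau:=\log t$, $H:=h(\cdot,t)$, and let
\[
W:=\frac{\tau-\ell}{d_0}\qquad\text{or}\qquad W:=\frac{H-\ell}{d_0},\qquad\text{where }\ell\in\R,\ d_0\in(0,1].
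\]
Let $k,\Theta\ge2$, $K\ge0$ and $\lambda_0\in(0,1]$ be constants. Assume that a.e.\ in $\{W>0\}$
\begin{equation}\label{i1}
t\ge k,\qquad\Theta^{-1}\le te^H\le\Theta,\qquad DH=\lambda D\tau+\xi,\qquad\lambda_0\le\lambda\le\Theta,\qquad|\xi|\le K
\end{equation}
for some measurable $\lambda$ and $\xi$. Assume also that $\Xi:=(\Delta^{-1}+K)/(\lambda_0d_0)\le\Theta$. Given $\sigma>0$, if $\Theta\ge\Theta_0(n,\sigma)$ and
\begin{equation}\label{alt}
\text{either}\quad U\Xi\le k\Theta^{-\sigma}\qquad\text{or}\qquad|\{W>0\}|\le\Theta^{-4n},
\end{equation}
then $W\le1$ a.e.\ in $B_\rho$.
\end{lemma}

\begin{proof}
In this proof $c\equiv c(n)$, and pointwise computations take place in $\{W>0\}$.

\subsubsection*{Step 1: a Caccioppoli inequality}
Let $Z:=Dv/t$, $P:=Z^TZ$ and $\mathrm d\nu:=te^H\dx$. Then $0\le P\le I$ and $P\zeta\cdot\zeta=|Z\zeta|^2$ for $\zeta\in\R^n$. The stress $S:=e^HZ$ belongs to $W^{1,2}$, and
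\[
D_iS=e^H(D_iH\,Z+D_iZ),\qquad D_iDv=t(D_i\tau\,Z+D_iZ),\qquad\langle Z,D_iZ\rangle=0 .
\]
The symmetry of $D^2v$ gives $\sum_i\langle D_iZ,D_iv\otimes\zeta\rangle=t(I-P)D\tau\cdot\zeta$. In particular $|(I-P)D\tau|\le|DZ|$. With $V:=P\,DH+(I-P)D\tau$, we obtain
\[
\sum_i\langle D_iS,D_iDv\rangle=te^H\big(DH\cdot D\tau+|DZ|^2\big),\qquad\sum_i\langle D_iS,D_iv\otimes\zeta\rangle=te^HV\cdot\zeta .
\]
The system $\diver S=0$ reads $Z\,DH=-\diver Z$. Therefore $|V|\le2\sqrt n|DZ|$.

Let $0\le s<s'\le1$ and $\rho\le r'<r\le\rho+\Delta$. Put
\[
G:=\min\{(W-s)_+,s'-s\},\qquad E_{s,r}:=\{W>s\}\cap B_r,
\]
and let $\eta$ be a cut-off function between $B_{r'}$ and $B_r$ with $|D\eta|\le2/(r-r')$. We test $\diver D_iS=0$ with $\eta^2GD_iv$ and sum over $i$. By the bound on $V$, the term containing $D\eta$ can be absorbed into $\eta^2G|DZ|^2$. This leaves
\begin{equation}\label{i2}
\int\eta^2\big(G\,DH\cdot D\tau+V\cdot DG\big)\dd\nu\le4n\int G|D\eta|^2\dd\nu .
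\end{equation}
From \eqref{i1} and Young's inequality, $DH\cdot D\tau\ge-K^2/(4\lambda_0)$ and
\begin{align*}
V\cdot D\tau&\ge\lambda_0|D\tau|^2-K|D\tau|\ge\frac{\lambda_0}{2}|D\tau|^2-\frac{K^2}{2\lambda_0},\\
V\cdot DH&=|Z\,DH|^2+\frac{(I-P)(DH-\xi)\cdot DH}{\lambda}\ge\frac{|Z\,DH|^2}{2}+\frac{|DH|^2}{2\Theta}-\frac{K^2}{2\lambda_0}.
\end{align*}
So, for both choices of $W$,
\[
V\cdot DG\ge\frac{\lambda_0d_0}{4}\big(|Z\,DG|^2+\Theta^{-1}|DG|^2\big)-\frac{K^2}{2\lambda_0d_0}\mathbf 1_{\{W>s\}},
\]
and \eqref{i2} becomes
\begin{equation}\label{i3}
\int\eta^2\big(|Z\,DG|^2+\Theta^{-1}|DG|^2\big)\dd\nu\le c\Big(\frac{\Xi\Delta}{r-r'}\Big)^2\nu(E_{s,r}).
\end{equation}

\subsubsection*{Step 2: a superlevel set is small}
We claim that
\begin{equation}\label{i4}
|E_{1/2,\rho+\Delta/2}|\le\Theta^{-4n}.
\end{equation}
Only the first alternative in \eqref{alt} needs an argument. Testing $\diver S=0$ with $\eta^2Gv$, and using the Cauchy--Schwarz inequality and \eqref{i3}, we get
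\[
(s'-s)\nu(E_{s',r'})\le\int\eta^2G\dd\nu\le\frac Uk\int|Z\,D(\eta^2G)|\dd\nu\le\frac{cU\Xi}{k}\frac{\Delta}{r-r'}\nu(E_{s,r}).
\]
We apply this $J:=\lceil(4n+3)/\sigma\rceil$ times, with $s'-s=1/(2J)$ and $r-r'=\Delta/(2J)$. The left-hand side of \eqref{i4} is then at most $c\Theta^2(cJ^2\Theta^{-\sigma})^J$, and \eqref{i4} follows if $\Theta_0$ is large.

\subsubsection*{Step 3: De Giorgi's iteration}
By Sobolev's inequality, \eqref{i1} and \eqref{i3},
\[
(s'-s)|E_{s',r'}|^{\frac{n-1}{n}}\le c\int|D(\eta G)|\dx\le c\Theta^3\frac{\Delta}{r-r'}|E_{s,r}| .
\]
Thus $m_i:=|E_{1-2^{-i-1},\,\rho+2^{-i-1}\Delta}|$ satisfies $m_{i+1}\le(c4^i\Theta^3m_i)^{n/(n-1)}$. Such a sequence tends to zero when $m_0\le\Theta^{-3n}/c$, which follows from \eqref{i4} for large $\Theta_0$.
\end{proof}

\section{Stress and Lipschitz bounds}\label{core}

In this section $A$ is regular on $B_1$ and satisfies \eqref{A1} and \eqref{logh}. The map $u\in W^{1,p}\cap L^\infty(B_1,\R^N)$ minimizes $\F$ in its Dirichlet class, and $U$ is a number with
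\[
U\ge1+\|u\|_{L^\infty(B_1)}+\F(u;B_1).
\]

\begin{proposition}\label{pmain}
Let $x_0\in B_{1/2}$ and $M\ge2$. Assume one of the following:
\begin{itemize}
\item[(a)] \eqref{E} holds, and $\delta:=(\alpha-\vartheta-\kappa)/10$;
\item[(b)] $h(x_0,2M)-h(x_0,M)\ge3M^{-\kappa}$, where $\kappa:=\delta:=(\alpha-\vartheta)/11$.
\end{itemize}
There is $c_*\equiv c_*(\data)$ such that, if $M\ge c_*U^{1/\delta}$, then $|Du|\le2M$ a.e.\ in a neighbourhood of $x_0$.
\end{proposition}

\begin{proof}
In both cases $\vartheta+\kappa+10\delta=\alpha$ and $U\le M^\delta$. We enlarge $c_*$ finitely many times, starting from the requirement $M^{-\delta}\le1/32$. All balls below, other than $B_1$, are centred at $x_0$.

\subsubsection*{Step 1: levels and parameters}
Define
\begin{align*}
&g:=\frac{M^{-\kappa}}{4L},&&R:=\frac14,&&w(x,t):=\log_2\frac tM&&\text{in case (a)},\\
&g:=M^{-\kappa},&&R:=\Big(\frac{g}{L(2M)^\vartheta}\Big)^{1/\alpha},&&w(x,t):=\frac{h(x,t)-h(x_0,M)}{g}-1&&\text{in case (b)}.
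\end{align*}
Then $R\le1/4$ and $w(x,\cdot)$ is strictly increasing. For $x\in B_R$, by \eqref{A1} and either \eqref{E} or \eqref{logh},
\begin{equation}\label{m1}
w(x,M)\le0,\qquad w(x,2M)\ge1,\qquad gw'\le h'\ \text{ and }\ w'\le cM^{L+1}\ \text{ on }[M,2M].
\end{equation}
At stage $j\ge0$ of the iteration we use
\[
d:=\frac{2^{-j}}{12},\qquad\eps:=M^{-\delta}gd,\qquad\rho_j:=\frac{(1+2^{-j})R}{2},\qquad\Delta:=\frac{\rho_j-\rho_{j+1}}{2}=2^{-j-3}R .
\]
For $i=0,\dots,6$, define $t_i(x)\in[M,2M]$ by $w(x,t_i(x))=1-2^{-j}+id$. Note that $t_6$ is the function $t_0$ of stage $j+1$. By \eqref{m1},
\begin{equation}\label{m2}
t_{i+1}-t_i\ge\frac{d}{cM^{L+1}},\qquad h(x,t_{i+1})-h(x,t_i)\ge gd .
\end{equation}
Set
\[
Y_j:=\int_{B_{\rho_j}}\big(A(x,|Du|)-A(x,t_0(x))\big)_+\dx .
\]
We will prove by induction that
\begin{equation}\label{decay}
Y_j\le(16M^{-\delta})^jM^\delta .
\end{equation}
This implies $Y_j\to0$, hence $|Du|\le2M$ a.e.\ in $B_{R/2}$. Since $Y_0\le U$, \eqref{decay} holds for $j=0$. Assume it for some $j$.

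Let $K$ and $\hat h$ be given by Lemma \ref{lcorr} on $B_R$, and put $\lambda_0(T):=\delta\eps T^{-\delta}$. For $T\ge M$,
\[
\frac{K(T)}{\eps}\le c2^{j/\alpha}T^{(\vartheta+\kappa+\delta)/\alpha}\le c2^{j/\alpha}T^{1-9\delta},\qquad\frac{1}{\Delta\eps}\le\frac{c4^jM^{\kappa+\delta}}{R}\le c4^jT^{1-8\delta}.
\]
In case (b), the last inequality uses $\kappa=\delta$ and $1/R\le cM^{1-10\delta}$. Consequently,
\begin{equation}\label{m3}
U\,\frac{\Delta^{-1}+K(T)}{\lambda_0(T)}\le c\,4^{j/\alpha}T^{1-6\delta}\qquad\text{for all }T\ge M .
\end{equation}

\subsubsection*{Step 2: comparison}
On $B_R\times(0,\infty)$ define
\[
\psi:=\min\Big\{1,\frac{(w-1+2^{-j})_+}{d}\Big\},\qquad\tilde h:=h+\psi(\hat h-h),\qquad\tilde A(x,t):=\int_0^te^{\tilde h(x,s)}\dd s .
\]
Thus $\tilde h=h$ for $t\le t_0$, $\tilde h=\hat h$ for $t\ge t_1$, and $h\le\tilde h\le h+2\eps$. We have
\[
\tilde h'=(1-\psi)h'+\psi\hat h'+\psi'(\hat h-h),
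\]
and the last term is nonnegative. By Lemma \ref{lcorr}, $\tilde A$ is regular on $B_R$, with the same $p$. Moreover,
\[
0\le\tilde A(x,t)-A(x,t)\le4\eps\big(A(x,t)-A(x,t_0)\big)_+ .
\]
Let $v$ minimize $\tilde\F$ in $u+W^{1,p}_0(B_{\rho_j},\R^N)$. Lemma \ref{lreg} gives $|v|\le U$. On $B_{\rho_j}$ we have $\tilde\F(v)\ge\F(v)\ge\F(u)$, so \eqref{breg} gives
\begin{equation}\label{m4}
\int_{B_{\rho_j}}\mathcal B_{\tilde A}(x;|Du|,|Dv|)\dx\le\tilde\F(u;B_{\rho_j})-\F(u;B_{\rho_j})\le4\eps Y_j .
\end{equation}
If $s\le t_i$ and $s'\ge t_{i+1}$, then \eqref{m2} yields $\tilde h(x,s')-\tilde h(x,s)\ge gd-2\eps\ge gd/2$. Hence
\begin{equation}\label{gap}
\tilde a(x,s')-\tilde a(x,s)\ge\frac{gd}{4}\,a(x,s')\qquad\text{whenever }s\le t_i,\ s'\ge t_{i+1}.
\end{equation}

Write $t:=|Dv|$ and $H:=\tilde h(\cdot,t)$. Almost everywhere in $\{t>t_1\}$ we have $H=\hat h(\cdot,t)$, and \eqref{hat} gives
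\[
DH=\lambda D\log t+\xi,\qquad\lambda_0(t)\le\lambda\le ct^{L+1},\qquad|\xi|\le K(t).
\]
For smooth $\hat h$ this is the chain rule. In general, one mollifies $\hat h$ and takes weak-$*$ limits of the coefficients $\lambda$ and $\xi$. Therefore, on a set where $t_1<t\le T$ and $t\ge k$, condition \eqref{i1} holds for $\tilde A$ with
\begin{equation}\label{m5}
K=K(T),\qquad\lambda_0=\lambda_0(T),\qquad\Theta=T^{L+3}.
\end{equation}
We use Lemma \ref{linner} twice with such choices, and with $\sigma:=\delta/(L+3)$, so that $\Theta^{-\sigma}=T^{-\delta}$.

\subsubsection*{Step 3: a rough bound for $Dv$}
Let $\rho_{j+1}+\Delta\le r'<r\le\rho_{j+1}+3\Delta/2$ and $T:=\|Dv\|_{L^\infty(B_r)}<\infty$. Suppose that $T\ge8M$ and $T^\delta\ge4^{j/\alpha}\Delta/(r-r')$. We apply Lemma \ref{linner} to the balls $B_{r'}\subset B_r$, with $W=\log_2(4t/T)$ and $k=T/4\ge2M$. By \eqref{m3},
\[
U\Xi\le cT^{1-5\delta}\le kT^{-\delta},
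\]
so $|Dv|\le T/2$ in $B_{r'}$. In every case, then,
\[
\|Dv\|_{L^\infty(B_{r'})}\le\frac12\|Dv\|_{L^\infty(B_r)}+8M+\Big(\frac{4^{j/\alpha}\Delta}{r-r'}\Big)^{1/\delta}.
\]
Lemma \ref{iter} gives
\begin{equation}\label{m6}
\|Dv\|_{L^\infty(B_{\rho_{j+1}+\Delta})}\le T_j:=c\big(M+4^{j/(\alpha\delta)}\big).
\end{equation}

\subsubsection*{Step 4: a fine bound for $Dv$}
We claim that
\begin{equation}\label{fine}
|Dv|\le t_5\qquad\text{a.e. in }B_{\rho_{j+1}}.
\end{equation}
Let $\tilde w:=w$ in case (a) and $\tilde w:=w+(\tilde h-h)/g$ in case (b), so that $w\le\tilde w\le w+d$. The function
\[
W:=\frac{\tilde w(\cdot,|Dv|)-1+2^{-j}}{d}-4
\]
has the first form allowed in Lemma \ref{linner} in case (a), with $d_0=d\log2$. In case (b) it has the second form, with $d_0=gd$. If $W>0$ then $|Dv|>t_3$, and if $W\le1$ then $|Dv|\le t_5$.

We apply the lemma on $B_{\rho_{j+1}+\Delta}$, with $k=M$ and with $T=T_j$ in \eqref{m5}. In both cases $1/d_0\le c2^jM^\delta$. Each of $4^{j/\alpha}$, $2^j$ and $M^\delta$ is at most $T_j^\delta$, so \eqref{m3} gives
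\[
U\Xi\le cT_j^{1-3\delta}.
\]
In particular $\Xi\le\Theta$. It remains to check \eqref{alt}.

If $4^{j/(\alpha\delta)}\le M$, then $T_j\le cM$. Hence $U\Xi\le MT_j^{-\delta}$ for large $c_*$, which is the first alternative.

Otherwise $j\ge1$, and $M$, $T_j$, $\Theta$ and $1/d$ are all bounded by $c^j$. By \eqref{m2}, the integrand of $Y_j$ is at least $d/(cM^{L+1})$ on $\{|Du|\ge t_1\}$. On $\{|Du|<t_1,\ |Dv|>t_3\}$, estimates \eqref{m2} and \eqref{gap} give
\[
\mathcal B_{\tilde A}(x;|Du|,|Dv|)\ge\int_{t_1}^{t_2}\big(\tilde a(x,|Dv|)-\tilde a(x,s)\big)\dd s\ge\frac{gd^2}{cM^{L+1}} .
\]
Together with \eqref{m4}, this shows that $|\{W>0\}|\le cM^{L+1}d^{-1}Y_j$. By \eqref{decay},
\[
\Theta^{4n}|\{W>0\}|\le(cM^{-\delta})^j\le1
\]
if $c_*$ is large, independently of $j$. This is the second alternative, and \eqref{fine} is proved.

\subsubsection*{Step 5: decay}
By \eqref{fine} and \eqref{gap} with $i=5$, a.e.\ in $B_{\rho_{j+1}}$ we have
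\[
\mathcal B_{\tilde A}(x;|Du|,|Dv|)\ge\frac{gd}{4}\big(A(x,|Du|)-A(x,t_6)\big)_+ .
\]
Now \eqref{m4} gives $Y_{j+1}\le16\eps Y_j/(gd)=16M^{-\delta}Y_j$, which completes the induction.
\end{proof}

\begin{corollary}\label{cmain}
With $\delta$ as in \textup{(b)} and $M_0:=cU^{1/\delta}$, we have $a(x,|Du|)\le3La(x,M_0)$ a.e.\ in $B_{1/2}$. Under \eqref{E}, and with $\delta$ as in \textup{(a)}, we have $|Du|\le2c_*U^{1/\delta}$ a.e.\ in $B_{1/2}$.
\end{corollary}

\begin{proof}
The second statement is case (a) of the proposition. For the first, let $x_0\in B_{1/2}$ be a Lebesgue point of $Du$. Let $M$ be the first of the numbers $2^iM_0$, $i\ge0$, for which (b) holds. It exists because $th'\ge\Gamma^{-1}$. Then $|Du(x_0)|\le2M$, while
\[
h(x_0,M)-h(x_0,M_0)\le3\sum_{i\ge0}(2^iM_0)^{-\delta}\le1
\]
if $c$ is large. Hence $a(x_0,|Du(x_0)|)\le La(x_0,M)\le3La(x_0,M_0)$.
\end{proof}

\section{Approximation and proof of Theorem \ref{mt}}\label{appr}

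Proposition \ref{pb} gives local boundedness. When $(n-2)\vartheta<1+\alpha$, it also bounds the oscillation on a ball by a power of the energy on the double ball. By scaling and covering, it therefore suffices to prove (i) and (ii) on $B_{1/2}$ when $B_2\Subset\Omega$, with $M=cU^{1/\delta}$ and
\[
U:=2+\|u\|_{L^\infty(B_2)}+\F(u;B_2)<\infty.
\]
In the next three paragraphs, energies are taken over $B_1$.

\subsubsection*{Approximation of the minimizer}
Let $\phi_s$ be standard mollifiers and $u_j:=u*\phi_{1/j}$. Then $|u_j|\le\|u\|_{L^\infty(B_2)}$ and $|Du_j|\le cUj$ in $B_1$. Since $\vartheta<\alpha$, estimate \eqref{phi} with $\Sigma=B_{1/j}(x)$ and Jensen's inequality give
\[
A(x,|Du_j|)\le c(\data,U)\big(1+A(\cdot,|Du|)*\phi_{1/j}\big).
\]
By \eqref{gr} and Vitali's theorem,
\begin{equation}\label{a1}
\F(u_j)\to\F(u),\qquad\F(2u-u_j)\to\F(u).
\end{equation}

\subsubsection*{Approximation of the integrand}
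Let $\bar a_j(x,t):=a(x,t)$ for $t\ge1$. On $[0,1]$, let $\bar a_j(x,\cdot)$ be the piecewise affine function that vanishes at $0$ and agrees with $a(x,\cdot)$ at $1/j,2/j,\dots,1$. Its primitive differs from $A$ by at most $c/j$. Put
\[
p:=L+3,\qquad\varsigma_j:=j^{-1}(1+\|Du_j\|_{L^\infty(B_1)})^{-p},\qquad s_j:=\varsigma_j^{2/\alpha},
\]
and define
\[
a_j(\cdot,t):=\bar a_j(\cdot,t)*\phi_{s_j}+\varsigma_jt(1+t)^{p-2},\qquad A_j(x,t):=\int_0^ta_j(x,s)\dd s .
\]
Each $A_j$ is regular on $B_1$. Conditions \eqref{A1}, \eqref{E} and the first inequality in \eqref{logh} are linear in $a$. So whenever they hold for $a$, they hold for $a_j$ with $L$ replaced by $c(L)$. Also $a_j\to a$ locally uniformly for $t\ge1$. By \eqref{A2} and \eqref{gr}, the convolution changes $A$ by at most $c\varsigma_j^2(1+t)^p$. Hence, for large $j$,
\begin{equation}\label{a2}
A-c/j\le A_j\le A+c\varsigma_j(1+t)^p+c/j .
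\end{equation}

\subsubsection*{Proof of \textup{(i)} and \textup{(ii)}}
Let $v_j$ minimize $\F_j$ in $u_j+W^{1,p}_0(B_1,\R^N)$. By \eqref{a1} and \eqref{a2},
\[
\F(v_j)-o(1)\le\F_j(v_j)\le\F_j(u_j)\le\F(u)+o(1).
\]
The map $\frac12v_j+\frac12(2u-u_j)$ is a competitor for $u$, so $2\F(u)\le\F(v_j)+\F(2u-u_j)$. Thus $\liminf\F(v_j)\ge\F(u)$, and $\F_j(u_j)-\F_j(v_j)\to0$.

For large $j$, Corollary \ref{cmain} applies to $v_j$. It gives $a_j(x,|Dv_j|)\le c_0a_j(x,M)$ in $B_{1/2}$, where $c_0=c(L)$ in case (i) and $c_0=1$ in case (ii). By \eqref{breg},
\begin{equation}\label{a3}
\int_{B_{1/2}}\int_0^{|Du_j|}\big(a_j(x,s)-c_0a_j(x,M)\big)_+\dd s\dx\le\F_j(u_j)-\F_j(v_j)\to0 .
\end{equation}
Since $Du_j\to Du$ a.e., Fatou's lemma and the continuity of $a(x,\cdot)$ give $a(x,|Du|)\le c_0a(x,M)$ a.e.\ in $B_{1/2}$. This is (i). Under \eqref{E}, $a(x,\cdot)$ is strictly increasing on $[1,\infty)$, and (ii) follows.

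\subsubsection*{Proof of \textup{(iii)}}
We use the following autonomous estimate. Let $\varphi(0)=0$, and let $\varphi'$ be positive and locally Lipschitz on $(0,\infty)$, with $C^{-1}\le t\varphi''/\varphi'\le C$. Then every minimizer $v$ of $\int_{B_r}\varphi(|Dv|)\dx$ satisfies
\begin{equation}\label{ok}
r^\sigma[Dv]_{C^{0,\sigma}(B_{r/4})}\le c\,\varphi^{-1}\Big(\fint_{B_r}\varphi(|Dv|)\dx\Big),
\end{equation}
with $c$ and $\sigma>0$ depending only on $n,N,C$. This is \cite[Theorem 1.1]{ok26}. If $\varphi''$ also satisfies a condition like (H5), the estimate follows from the earlier work of Diening, Stroffolini \& Verde \cite[Theorems 1.1 and 6.4]{dsv09}, with constants depending on that condition too. That version suffices for integrands satisfying all the hypotheses of \cite{ddh}.

By (i) or (ii), we may work in a ball where $|Du|\le M$ for some $M\ge1$. Constants may now depend on $M$ and $L_M$. Let $B_r=B_r(x_0)$, $r\le1$, lie in that ball. Put $\varphi':=a(x_0,\cdot)$ on $[0,M]$, and extend it affinely with slope $a'(x_0,M)$ if $A(x_0,\cdot)\in C^2(0,\infty)$, and with slope $a(x_0,M)/M$ otherwise. By \eqref{U}, estimate \eqref{ok} applies uniformly in $x_0$, and $\varphi'(t)/t\ge\min\{1,t\}^{L_M}/c$. The extension also preserves (H5).

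Let $v$ minimize $\int_{B_r}\varphi(|Dv|)\dx$ with the boundary values of $u$, so that $\fint_{B_r}\varphi(|Dv|)\dx\le c$. Write $S(z):=\varphi'(|z|)z/|z|$ and $y:=|Du-Dv|$. The standard monotonicity inequality, the two Euler--Lagrange systems and \eqref{A2} give
\[
\fint_{B_r}\min\{1,y\}^{L_M}y^2\dx\le c\fint_{B_r}\langle S(Du)-S(Dv),Du-Dv\rangle\dx\le cr^\alpha\fint_{B_r}y\dx\le cr^\alpha .
\]
Let $\alpha_1:=\alpha/(L_M+2)$. Splitting the integral at $y=r^{\alpha_1}$, we get $\fint_{B_r}y\dx\le cr^{\alpha_1}$. With \eqref{ok}, for $\rho\le r/4$ and with $(Du)_{B_\rho}$ denoting the mean,
\[
\fint_{B_\rho}|Du-(Du)_{B_\rho}|\dx\le c(r/\rho)^nr^{\alpha_1}+c(\rho/r)^\sigma .
\]
The choice $\rho=r^{1+\alpha_1/(n+\sigma)}$, for small $r$, bounds the right-hand side by a positive power of $\rho$. Campanato's criterion completes the proof of Theorem \ref{mt}. \qed

\begin{remark}[Linear growth]\label{bv}
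Suppose that $a\le L$, $\vartheta=0$, and $a'\gtrsim t^{-\mu}$ for $t\ge1$, with $\mu<1+\alpha$. Then \eqref{E} holds, and the proof of (ii) also covers locally bounded $BV$ local minimizers $u$ of the relaxed functional $\bar\F$. Indeed, we may assume $|Du|(\partial B_1)=0$. Then $u_j\to u$ area-strictly in $B_1$, so the traces converge in $L^1$, and $\F(u_j)\to\bar\F(u)$ by Reshetnyak's continuity theorem. Minimality gives $\bar\F(u)\le\F(v_j)+L\|u_j-u\|_{L^1(\partial B_1)}$. Hence \eqref{a3} holds. By \eqref{E} it implies $(|Du_j|-2M)_+\to0$ in $L^1(B_{1/2})$, so $u$ is Lipschitz there.

This fails for $\mu>1+\alpha$. For $a(x,t)=(1+|x_1|^\alpha)(1-(1+t)^{1-\mu})$, a function of $x_1$ with derivative $(1+|x_1|^{-\alpha})^{1/(\mu-1)}-1$ has constant stress. It is a $W^{1,1}$ minimizer with unbounded gradient. Thus the Lipschitz conclusion in Theorem \ref{mt}(i) requires superlinearity; see \cite{def26} for autonomous examples.
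\end{remark}

\section{Counterexamples}\label{cex}

Both examples are scalar. For $N>1$ we place them in the first component.

\subsection{Proof of Theorem \ref{t1}(iii)}
Let $1+\alpha-\vartheta_*\le\mu<2$, $M_0:=1$ and $M_{j+1}:=e^{M_j}\ge2M_j$. On $\Omega=B_2$ define
\[
\tg(t):=\sum_{j\ge0}\Big(1-(1+t/M_j)^{1-\mu}\Big),\qquad a(x,t):=\tg(t)+|x_1|^\alpha\big((1+t)^{\vartheta_*}-1\big),
\]
and let $A(x,\cdot)$ be the primitive of $a(x,\cdot)$ vanishing at zero.

\subsubsection*{Verification of \textup{(H1)--(H6)}}
The $j$-th summand of $\tg$ is increasing, concave and at most $\min\{1,t/M_j\}$. Its product with $t$ is convex, because $\mu<2$. For $s,t\ge1$ we have $\tg(t)\approx\#\{j:M_j\le t\}$, whence $\tg(st)\lesssim(1+\log s)\tg(t)$. Also $A\approx t(\tg(t)+|x_1|^\alpha t^{\vartheta_*})$ for $t\ge1$. This gives (H1) with $\gamma=1+\vartheta_*$, and (H2).

Take $\lambda:=a'$ and $\Lambda:=a/t\ge\lambda$. Term by term, $\lambda$ is decreasing and $t^\mu\lambda$ is increasing. Since $\tg'(t)\ge(\mu-1)(1+t)^{-\mu}$, the bound on $\Lambda/\lambda$ holds, and so does (H3). Both $a$ and $t\lambda$ are $\alpha$-H\"older in $x$ with constant $(1+t)^{\vartheta_*}$, which gives (H4) and (H6). Finally, $t|a''|\le2a'$ gives (H5).

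\subsubsection*{Failure of \eqref{poly}}
For large $j$ put $T_j:=\sqrt{M_{j+1}}=e^{M_j/2}$. Define the continuous function $\tau_j(x_1)\in(0,T_j]$ by $a(x,\tau_j)=\tg(T_j)$, and let $u_j(x):=\int_0^{x_1}\tau_j$. The stress of $u_j$ is constant, so $u_j$ is a local minimizer by convexity. Moreover $|Du_j(0)|=T_j$.

For $M_j\le t\le T_j$,
\[
\tg(T_j)-\tg(t)\le\sum_{i\le j}(M_i/t)^{\mu-1}+\sum_{i>j}T_j/M_i\lesssim(M_j/t)^{\mu-1}.
\]
So, where $\tau_j\ge M_j$, we have $|x_1|^\alpha\tau_j^{\vartheta_*+\mu-1}\lesssim M_j^{\mu-1}$. As $\vartheta_*+\mu-1\ge\alpha$, it follows that $\tau_j\lesssim\min\{T_j,M_j/|x_1|\}$ for $|x_1|\le1$. Therefore
\[
\F(u_j;B_1)\lesssim\tg(T_j)\int_{-1}^1\tau_j\dd x_1\lesssim M_j(\log T_j)^2\lesssim M_j^3,
\]
while $\|Du_j\|_{L^\infty(B_{1/8})}=e^{M_j/2}$. This contradicts \eqref{poly} with $r=1/2$, for any $c$ and $\td$. \qed

\subsection{Proof of the second part of Theorem \ref{t2}}
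If \eqref{qq} fails, then $n\ge3$ and we can choose $s$ with
\[
\frac{n-1+\alpha}{q}<s<n-2 .
\]
Write $x=(x',x_n)$, and let $\Omega:=\{|x'|<1,\ |x_n|<1\}$. For $j\ge1$ put $r_j:=8^{-j}$ and $y_j:=4r_je_1\in\R^{n-1}$. The tubes $\{|x'-y_j|<2r_j\}$ are disjoint. Define
\[
b(x):=\sum_j\big(r_j-|x'-y_j|\big)_+^\alpha,\qquad u_0(x):=\sum_jr_j^{-s}\min\Big\{1,\Big(2-\frac{|x'-y_j|}{r_j}\Big)_+\Big\}.
\]
Then $b\in C^{0,\alpha}$, $u_0\in W^{1,1}(\Omega)$ and $b|Du_0|^q=0$ a.e. The energy of $u_0$ is at most $c\sum_jr_j^{n-2-s}\log(1/r_j)<\infty$. By convexity and superlinearity, \eqref{dp} has a minimizer $u$ in $u_0+W^{1,1}_0(\Omega)$, and its energy is finite.

Suppose that $u$ is bounded near the origin. For large $j$ and a.e.\ $x'$ with $|x'-y_j|<r_j/2$, we have $u(x',1)=r_j^{-s}$, and so $\int_0^1|D_nu|\dd x_n\ge r_j^{-s}/2$. On these segments $b\ge(r_j/2)^\alpha$. Jensen's inequality gives
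\[
\int_\Omega b|Du|^q\dx\gtrsim r_j^{\,n-1+\alpha-sq}\to\infty,
\]
a contradiction. Hence $u$ is unbounded in every neighbourhood of the origin. \qed

\end{document}
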